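\documentclass[11pt]{amsart}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{amssymb, amsthm, amsmath}
\usepackage{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\rv}{rv}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CR}{\mathcal{R}}
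\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\bRV}{\mathbf{RV}}
\newcommand{\sub}{\subseteq}
\renewcommand{\phi}{\varphi}

\title{Fields interpretable in Hensel minimal fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that an infinite field interpretable in a $1$-h-minimal valued field is either definably isomorphic to a finite extension of the residue field of a definable coarsening, or internal to a leading term sort. For finitely ramified henselian fields of characteristic $0$, including all those of residue characteristic $0$, the second alternative reduces to interpretability in the residue field. The restriction on ramification is necessary.
\end{abstract}

\maketitle

Answering a question of Pillay \cite{PilQp}, Halevi, Hasson and Peterzil \cite{HHPp} showed that the infinite fields interpretable in a $P$-minimal field with generic differentiability are its finite extensions. Johnson \cite{John} then proved that generic differentiability is automatic. In \cite{HHP} the classification was extended to $V$-minimal and power bounded $T$-convex fields, and algebraically closed valued fields were treated in \cite{HrRid}. All these structures are dp-minimal. In the class of $1$-h-minimal fields of \cite{CHR,CHRV}, which contains every henselian valued field of characteristic $0$, Acosta and Hasson \cite{AcHa} classified the \emph{definable} fields. Our first theorem deals with the interpretable ones.

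\begin{introtheorem}\label{T:one}
Let $(K,v,\dots)$ be a $1$-h-minimal field of characteristic $0$, and let $\CF$ be an infinite field interpretable in $K$. Then exactly one of the following holds.
\begin{enumerate}
\item $\CF$ is definably isomorphic to a finite extension of $Kw$, where $w\neq v$ is a definable coarsening of $v$ of residue characteristic $0$. The trivial valuation, for which $Kw=K$, is allowed.
\item $\CF$ is internal to a leading term sort $\RV_N=K/(1+N\m)$.
\end{enumerate}
\end{introtheorem}

Nothing is assumed about the residue field or the value group, and either may interpret arithmetic. Coarsenings do occur: $\Cc((s))((t))$, with its valuation of rank $2$, interprets $\Cc((s))$. For henselian fields we obtain an Ax--Kochen--Ershov principle in which the value group contributes no fields of its own. Call $K$ \emph{finitely ramified} if the interval $[0,v(N)]$ is finite for every integer $N\geq 1$. This includes residue characteristic $0$.

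\begin{introtheorem}\label{T:two}
Let $(K,v)$ be a finitely ramified henselian valued field of characteristic $0$ with residue field $\bk$. If $\bk$ has characteristic $0$, it may carry arbitrary additional structure. Then every infinite field interpretable in $K$ is definably isomorphic to a finite extension of $Kw$, for some definable coarsening $w$ of $v$, or to a field interpretable in $\bk$.
\end{introtheorem}

For $p$-adically closed fields this is the answer to Pillay's question. It also covers $\Cc((t))$, $\Qq((t))$, $\Qq_p((t))$, the maximal unramified extension of $\Qq_p$ and the ultraproducts of the fields $\Qq_p$, for which we know of no earlier classification. Example \ref{E:sharp} shows that Theorem \ref{T:two} fails without finite ramification, and also in characteristic $p$. A $P$-minimal field is not expected to be $1$-h-minimal in general (see \cite{John}), so we do not claim that Theorem \ref{T:one} contains the $P$-minimal theorem. That theorem is extended to henselian fields over a $P$-minimal residue field in Corollary \ref{C:final}.

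As in \cite{HHPp}, we avoid elimination of imaginaries by studying definable maps from $K$ to $\CF$. Since dp-rank is not available, we work with the automorphisms of $K$ fixing the leading term sorts. The final embedding of $\CF$ into a matrix ring goes back to \cite{OtPePi}. For Theorem \ref{T:two} we also show that no ordered abelian group interprets an infinite field. Walsberg \cite{Wal} proved this for groups of bounded regular rank.

\section{Background and preliminaries}

Let $(K,v,\dots)$ be an expansion of a non-trivially valued field of characteristic $0$, with valuation ring $\CO$, maximal ideal $\m$, residue field $\bk$ and value group $\Gamma$. A coarsening $w$ of $v$ is given by a valuation ring $W\supseteq\CO$, with maximal ideal $\m_W$ and residue field $Kw$. We write $\rv_N:K\to\RV_N$ for the quotient map and $\bRV$ for the union of the sorts $\RV_N$. Definable sets may involve parameters and imaginaries, and $\acl_K(A)=\acl(A)\cap K$.

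A definable set $X$ is \emph{$P$-internal} if there is a definable surjection from a subset of some $P^l$ onto $X$. In a saturated model this is equivalent, by compactness, to $X\sub\dcl(B\cup P)$ for some small $B$. In particular:

\begin{remark}\label{R:internal}
In a saturated model, suppose that an interpretable field has finite degree over a subfield generated by a subset of a $P$-internal set. Then the field is $P$-internal.
\end{remark}

The structure $K$ is \emph{$1$-h-minimal} if the following holds in every model of its theory. Let $A\sub K$, $N\geq1$, $\lambda\in\Gamma^{\geq0}$ and $\xi\in K/(1+\{v>\lambda\})$, and let $X\sub K$ be definable over $A\cup\RV_N\cup\{\xi\}$. Then there are a finite $A$-definable $C\sub K$ and $N'\geq 1$ such that whether $x\in X$ depends only on the classes of the elements $x-c$, $c\in C$, modulo $1+\{v>\lambda+v(N')\}$. Henselian fields of characteristic $0$ and their usual analytic expansions are $1$-h-minimal. The property is preserved by naming elements of $K$ and by adding structure to $\bk$. We use the following results of \cite{CHR} and \cite[\S\S2.2, 2.3, 3.1]{CHRV}.

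\begin{fact}\label{F:hmin}
Let $K$ be $1$-h-minimal and $A\sub K$.
\begin{enumerate}
\item If $X\sub K\times\RV_N^l$ is definable over $A\cup\RV_N$, there are a finite $A$-definable $C\sub K$ and $N'$ such that the fibre $X_x$ depends only on $(\rv_{N'}(x-c))_{c\in C}$.
\item If $U\neq K$ is any valuation ring containing $\CO$ and $\Qq$, then the expansion of $K$ by $U$ is $1$-h-minimal with respect to $U$.
\item If $f:K\to K$ is $A$-definable, there are a finite $A$-definable $C$ and $N'$ such that $f$ is twice differentiable off $C$ and, whenever $x\notin C$ and $\rv_{N'}(x+s-c)=\rv_{N'}(x-c)$ for all $c\in C$,
\[v(f(x+s)-f(x))=v(sf'(x)),\qquad v(f(x+s)-f(x)-sf'(x))\geq v(s^2f''(x)/N').\]
\item $\bRV$ is stably embedded, and $\acl_K$ satisfies exchange.
\end{enumerate}
\end{fact}

The conclusions of both theorems descend from elementary extensions. So, until the end of Section \ref{S:matrix}, $K$ is $1$-h-minimal and saturated of large cardinality, and $A$ denotes a small subset of $K$. Let $G_A$ be the group of automorphisms fixing $A\cup\bRV$ pointwise. By stable embeddedness (see \cite[Appendix]{ChHr}), tuples with the same type over $A\cup\bRV$ are $G_A$-conjugate, and an imaginary is fixed by $G_A$ if and only if it lies in $\dcl(A\cup\bRV)$.

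Put $\n=\bigcap_N N\m$. This is the maximal ideal of the valuation ring generated by $\CO$ and $\Qq$. It is non-zero by saturation, and equals $\m$ in residue characteristic $0$. Every $\sigma\in G_\emptyset$ satisfies $\sigma y\in y(1+\n)$ for all $y\in K$. Hence $\sigma$ preserves each $\CO$-submodule of $K$. Recall that these submodules are linearly ordered by inclusion. For $x\in K$ let
\[I(x/A)=\bigcap_{c\in\acl_K(A)}(x-c)\n .\]
Then $I(\sigma x/\sigma A)=I(x/A)$ for all $\sigma\in G_\emptyset$.

\begin{lemma}\label{L:orbit}
The orbit of $x$ under $G_A$ is $x+I(x/A)$.
\end{lemma}
\begin{proof}
By Fact \ref{F:hmin}(1), all elements of $x+I(x/A)$ have the same type over $A\cup\bRV$. Conversely, let $\sigma\in G_A$ and $c\in\acl_K(A)$, and choose $l\geq 1$ with $\sigma^lc=c$. For $d=\sigma c-c$ we have $0=\sum_{i<l}\sigma^id\in ld(1+\n)$, so $d=0$. Therefore $\sigma x-x=\sigma(x-c)-(x-c)\in(x-c)\n$.
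\end{proof}

\begin{definition}
A tuple $x\in(K^\times)^m$ is \emph{free} over $A$ if $x_i-c\notin x_i\n$ for all $i$ and all $c\in\acl_K(Ax_{<i})$. Equivalently, $I(x_i/Ax_{<i})=x_i\n$ for all $i$.
\end{definition}

\begin{lemma}\label{L:box}
\begin{enumerate}
\item For any $x\in K^m$, the orbit $G_Ax$ contains $x+\prod_iI(x_i/Ax_{\neq i})$.
\item If $x$ is free over $A$, then $I(x_i/Ax_{\neq i})=x_i\n$ for all $i$. In particular, freeness does not depend on the order of the coordinates.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Move one coordinate at a time. The modules $I(x_i/Ax_{\neq i})$ do not change when $x$ is replaced by a conjugate.

(2) Let $x'\in\prod_ix_i(1+\n)$, and suppose that $\sigma\in G_A$ sends $x_{<i}$ to $x'_{<i}$. The orbit of $\sigma x_i$ under $G_{Ax'_{<i}}$ is $\sigma x_i+x_i\n$, which contains $x_i'$. By induction $G_Ax=\prod_ix_i(1+\n)$, and we conclude by Lemma \ref{L:orbit}.
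\end{proof}

\begin{lemma}\label{L:root}
Let $\p$ be either the ideal $\n$, with $\bk$ of characteristic $p>0$, or the maximal ideal of a definable coarsening $W$, not principal in $W$. Then for every $a\in\p$ there is $b\in\p$ with $a\in\bigcap_l b^l\CO$.
\end{lemma}
\begin{proof}
By saturation it suffices to satisfy finitely many of the conditions on $b$. In the first case take a power of $p$. In the second case the value group of $W$ has no least positive element, so for each $l$ there is $b$ with $0<l\,w(b)<w(a)$.
\end{proof}

\section{Internality to a residue field}

Fix an infinite field $\CF$ whose universe is a quotient of a definable subset of $K^n$. We name the parameters defining it. Assuming that $\CF$ is not $\bRV$-internal, we shall find a definable coarsening $w$ and a nowhere locally constant definable map from a ball of $Kw$ into $\CF$. We first show that $\CF$ is finite over the subfield generated by enough independent pieces of it. We then produce such pieces, and finally determine their shape.

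\subsection{Independent orbits}
The next lemma is our substitute for dp-minimality.

\begin{lemma}\label{L:weight}
Let $x\in K^m$ and $y\in K^d$, with $d\leq m$. There is $S\sub\{1,\dots,m\}$ of size $m-d$ such that $I(x_i/Ayx_{S\setminus\{i\}})\supseteq I(x_i/Ax_{\neq i})$ for all $i\in S$.
\end{lemma}
\begin{proof}
By induction we may assume that $d=1$. Choose $j$ with $I(y/Ax_{\neq j})$ largest, and let $S$ consist of the other indices. Let $i\in S$ and $\sigma\in G_{Ax_{\neq i}}$. Then
\[\sigma y-y\in I(y/Ax_{\neq i})\sub I(y/Ax_{\neq j})=I(\sigma y/A\,\sigma x_{\neq j}).\]
So some $\tau\in G_{A\,\sigma x_{\neq j}}$ sends $\sigma y$ to $y$. The automorphism $\tau\sigma$ fixes $A$, $y$ and $x_{S\setminus\{i\}}$, and it sends $x_i$ to $\sigma x_i$. Now apply Lemma \ref{L:orbit}.
\end{proof}

\begin{proposition}\label{P:degree}
Let $m=(n+1)^2$ and let $x\in K^m$ be free over $A$. For each $i$ let $g_i:K\to\CF$ be definable over $A\cup\bRV$ and non-constant on $x_i(1+\n)$. Then $\CF$ has degree at most $n$ over the subfield $\CF_0$ generated by the sets $g_i(x_i(1+\n))$.
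\end{proposition}
\begin{proof}
Suppose that $n+1$ elements of $\CF$ are linearly independent over $\CF_0$, and let $y\in K^{n(n+1)}$ list representatives for them. By Lemmas \ref{L:box} and \ref{L:weight} there is a set $S$ of $n+1$ indices with $I(x_i/Ayx_{S\setminus\{i\}})\supseteq x_i\n$ for $i\in S$. Enumerate the independent elements as $(a_j)_{j\in S}$, and let $z\in K^n$ represent $e=\sum_{j\in S}a_jg_j(x_j)$.

Lemma \ref{L:weight}, applied to $x_S$ and $z$ over $Ay$, gives $i\in S$ with $I(x_i/Ayz)\supseteq x_i\n$. So there is $\sigma\in G_{Ayz}$ with $g_i(\sigma x_i)\neq g_i(x_i)$. As $\sigma$ fixes $e$, the $a_j$ and the $g_j$,
\[\sum_{j\in S}a_j\bigl(g_j(\sigma x_j)-g_j(x_j)\bigr)=0.\]
Since $\sigma x_j\in x_j(1+\n)$, this is a non-trivial linear relation over $\CF_0$, a contradiction.
\end{proof}

\subsection{Maps from $K$ to $\CF$}
\begin{lemma}\label{L:thick}
If $\CF$ is not $\bRV$-internal, there are $A$, $x\in K$, $u\in I(x/A)$ and a function $g:K\to\CF$, definable over $A\cup\bRV$, which is non-constant on $x+u\n$.
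\end{lemma}
\begin{proof}
Let $M\prec K$ be small and $|T|^+$-saturated, where $T$ is the theory of $K$. Let $X\sub M$ be maximal such that every tuple of distinct elements of $X$ is free over $\emptyset$. By maximality and Lemma \ref{L:box}(2), for every $d\in M^\times$ there is $c'\in\acl_K(X)$ with $d-c'\in d\n$.

\vspace{.2cm}
\noindent{\bf Case 1.} Some $e\in\CF(M)$ is not in $\dcl(X\cup\bRV)$.
\vspace{.2cm}

Let $y\in M^n$ represent $e$, and let $j\geq1$ be least with $e\in\dcl(Xy_{\leq j}\cup\bRV)$. Put $A=Xy_{<j}$ and $x=y_j$, and write $e=g(x)$ with $g$ definable over $A\cup\bRV$. As $G_A$ moves $e$, there is $s\in I(x/A)$ with $g(x+s)\neq g(x)$.

By saturation there is $u$ with $s\in u\n$ and $u\in(x-c)\CO$ for all $c\in\acl_K(A)$. Indeed, finitely many of these conditions are satisfied by the relevant $x-c$ of largest valuation. For each $c\in\acl_K(A)$ we have $x-c\in M^\times$, so $x-c-c'\in(x-c)\n$ for some $c'\in\acl_K(X)$. Hence $u\in(x-c)\n$. Thus $u\in I(x/A)$, and $g$ is non-constant on $x+u\n$.

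\vspace{.2cm}
\noindent{\bf Case 2.} $\CF(M)\sub\dcl(X\cup\bRV)$.
\vspace{.2cm}

For $e\in\CF(M)$ choose a minimal finite $S(e)\sub X$ with $e\in\dcl(S(e)\cup\bRV)$. Since $\CF$ is not $\bRV$-internal and $M$ is $|T|^+$-saturated, no countable subset of $X$ contains all the $S(e)$. By the $\Delta$-system lemma there are $e_1,\dots,e_m$, with $m=(n+1)^2$, and elements $x_i\in S(e_i)$ such that $x_i\notin S(e_j)$ for $j\neq i$.

The tuple $(x_i)$ is free over $A=\bigcup_iS(e_i)\setminus\{x_1,\dots,x_m\}$. Write $e_i=g_i(x_i)$, with $g_i$ definable over $(S(e_i)\setminus\{x_i\})\cup\bRV$. By minimality of $S(e_i)$, the function $g_i$ is non-constant on $x_i(1+\n)=x_i+I(x_i/A)$.

If the lemma fails, then $g_i$ is constant on $x_i+u\n$ for every $u\in x_i\n$. Conjugating by $G_A$, we see that the restriction of $g_i$ to $x_i(1+\n)$ factors through $\n/\n^2$. So $\n\neq\n^2$, and by Lemma \ref{L:root}, $\bk$ has characteristic $0$ and $\n=\m$ is principal. Then $\n/\n^2$ is in definable bijection with $\bk$. By Proposition \ref{P:degree} and Remark \ref{R:internal}, $\CF$ is $\bk$-internal, a contradiction.
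\end{proof}

\begin{proposition}\label{P:ball}
If $\CF$ is not $\bRV$-internal, there are a definable coarsening $W$ with $\m_W\subsetneq\n$ and a definable map $h:\CO/\m_W\to\CF$ which is not constant on any ball of the valued field $W/\m_W$.
\end{proposition}
\begin{proof}
Take $A$, $x$, $g$ from Lemma \ref{L:thick} and put $I=I(x/A)$. Let
\[J=\{s\in K: g\text{ is constant on }x+s\CO\}.\]
This is a definable $\CO$-module, and $J\subsetneq I$. Conjugating by $G_A$, for any $x'\in x+I$ the function $g$ is constant on $x'+s\CO$ if and only if $s\in J$. Call $u\in I$ \emph{thick} if $u\n\not\sub J$. Thick elements exist by the choice of $g$.

\begin{claim}\label{Cl:1}
If $u$ is thick, then $\CF$ is internal to $u\m/J$.
\end{claim}
\begin{proof}
Choose $a\in\n$ with $ua\notin J$. The type-definable set $\{u'\in u\CO: ua\in u'\n\}$ consists of thick elements. It contains all positive integer multiples of $u$, so its image in $\RV_1$ is infinite, and hence not small. We can therefore choose in it, successively, elements $u_1,\dots,u_m$ forming a free tuple over $Ax$, where $m=(n+1)^2$.

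The function $y\mapsto g(x+y)$ is non-constant on each $u_i(1+\n)$. It maps this set into $g(x+u_i+u\m)$, which is a definable image of $u\m/J$. Apply Proposition \ref{P:degree} and Remark \ref{R:internal}.
\end{proof}

\begin{claim}\label{Cl:2}
Let $U\neq K$ be a valuation ring containing $\CO$ and $\Qq$, not necessarily definable. If $u\m_U\sub J$ for some thick $u$, then $s\m_U\sub J$ for all $s\in I$.
\end{claim}
\begin{proof}
In the expansion of $K$ by $U$, the set $u\m/J$ is a definable image of $\m/\m_U$. So by Claim \ref{Cl:1} there is a definable partial map $\rho$ from a power of the leading term sort of $U$ onto $\CF$. By Fact \ref{F:hmin}(2), we may apply Fact \ref{F:hmin}(1) to the relation $g(y)=\rho(\xi)$ in this expansion. We get a finite $C\sub K$ such that $g(y)$ depends only on the classes of the $y-c$, $c\in C$, modulo $1+\m_U$.

Let $0\neq s\in I$. As $\CO/\m_U$ is infinite, there is $x'\in x+s\CO$ with $x'-c\notin s\m_U$ for all $c\in C$. Then $g$ is constant on $x'+s\m_U$, so $s\m_U\sub J$.
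\end{proof}

Let $W=\{a\in K:aJ\sub J\}$. This is a definable valuation ring containing $\CO$, and
\[\m_W=\{a\in K: as\in J\text{ for some }s\notin J\}.\]
If $s\notin J$ then $J\sub s\m_W$, because $J$ is a $W$-module.

\begin{claim}
$\m_W\subsetneq\n$, and $J=s\m_W$ for some $s\neq0$.
\end{claim}
\begin{proof}
Assume not, and let $\p$ be the smaller of $\m_W$ and $\n$. There are $u\in I$ and $a\in\p$ with $ua\notin J$. Indeed, if $\p=\n$ we take $u$ thick. Otherwise any $u\in I\setminus J$ will do, since $J\subsetneq u\m_W$ by assumption.

Suppose that $a\in\bigcap_lb^l\CO$ for some $b\in\p$. The valuation ring $U=\CO[1/b]$ contains $\Qq$, and $0\neq a\in\m_U=\bigcap_lb^l\CO$. Choose $s\notin J$ with $bs\in J$, and put $u'=s/b$. Then $u'b^2\in J$ and $ub^2\notin J$, so $u'\in u\CO\sub I$. Moreover $u'$ is thick, as $u'b\notin J$, and $u'\m_U\sub J$. Claim \ref{Cl:2} now gives $ua\in J$, a contradiction.

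So there is no such $b$. By Lemma \ref{L:root}, $\p=\m_W=tW$ for some $t\neq 0$, and $\p=\n$ is possible only in residue characteristic $0$. Choose $s\notin J$ with $ts\in J$. Then $J=s\m_W$, so our assumption forces $\m_W=\n=\m$ and $W=\CO$. Since $ut\notin J=st\CO$, the element $u'=s/t$ lies in $u\CO\sub I$. It is thick, and $u'\m/J=s\CO/s\m$ is in definable bijection with $\bk$. By Claim \ref{Cl:1}, $\CF$ is $\bk$-internal, a contradiction.
\end{proof}

As $s\m_W\subsetneq I$, after multiplying $s$ by a unit of $W$ we may assume that $s\in I$. Put $h(y+\m_W)=g(x+sy)$ for $y\in\CO$. This is well defined. For $t\in\CO\setminus\m_W$ we have $st\notin J$, so $h$ is non-constant on the image of each $y+t\CO$.
\end{proof}

\section{Embedding the field $\CF$ into $M_r(L)$}\label{S:matrix}

Let $W$ and $h$ be as in Proposition \ref{P:ball}, and name the parameters defining them. The field $L=W/\m_W$ has characteristic $0$ and carries a non-trivial valuation with ring $\CO_L=\CO/\m_W$. We write $\bar y$ for the image of $y\in W$ in $L$. We first show that $L$ has a dimension theory and generic differentiability, and then let $\CF$ act on a tangent space.

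\begin{lemma}\label{L:lift}
\begin{enumerate}
\item If $y-c\notin\m_W$ for all $c\in\acl_K(A)$, then $I(y/A)$ meets $\CO\setminus\m_W$.
\item Every $A$-definable $f:L^r\to L$ lifts to an $A$-definable $\tilde f:W^r\to W$.
\item If $y\in W^r$ and $\bar y_i\notin\acl(Ay_{<i})$ for all $i$, then some $t\in\CO\setminus\m_W$ lies in $I(y_i/Ay_{\neq i})$ for all $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Given finitely many elements $y-c$, multiply those lying in $\CO$ by one another and by an element of $\n\setminus\m_W$. The product is in $\CO\setminus\m_W$ and in each of the given $(y-c)\n$. Now use saturation.

(2) If $\bar y\in\dcl(A)$ then $I(y/A)\sub\m_W$, so by (1), $\bar y$ has a lift in $\acl_K(A)$. The average of its conjugates over $A$ is a lift in $\dcl(A)$. Apply this over $Ay'$ to $f(\bar y')$, for each $y'\in W^r$, and use compactness.

(3) By (1), it suffices to show that $y_i-c\notin\m_W$ for all $c\in\acl_K(Ay_{\neq i})$. If $W=K$, this is exchange. Otherwise $K$ is also $1$-h-minimal with respect to $W$, and $y$ is a tuple of units of $W$ which is free over $A$ for that valuation. So Lemma \ref{L:box}(2) applies.
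\end{proof}

For a small set $B$ of possibly imaginary elements, call $b\in L^r$ \emph{generic} over $B$ if $b_i\notin\acl(Bb_{<i})$ for all $i$. Every non-empty open set contains such a tuple. Differentiability is meant in the usual sense of approximation by a linear map.

\begin{lemma}\label{L:generic}
Let $b\in L^r$ be generic over $B$. Every $B$-definable subset of $L^r$ containing $b$ is a neighbourhood of $b$, and every $B$-definable $f:L^r\to L$ is differentiable at $b$.
\end{lemma}
\begin{proof}
Choose $A\sub K$ with $B\sub\dcl(A)$. The conclusions depend only on $\tp(b/B)$. Realizing this type one coordinate at a time, we may assume that $b=\bar y$, with $y$ and $t$ as in Lemma \ref{L:lift}(3). By Lemma \ref{L:box}(1), $G_Ay$ contains $P=y+t\CO^r$. This proves the first assertion.

Every $y'\in P$ is conjugate to $y$, so $t\in I(y'_i/Ay'_{\neq i})$ for all $i$. Thus Fact \ref{F:hmin}(3) applies to any $A$-definable function $\chi:P'\to K$ with $P\sub P'\sub K^r$, in each variable, at every point of $P$, and for all increments $s\in t\CO$. Taking $s=t$, a unit of $W$, we see that $\chi(P)\sub W$ implies $\partial_i\chi(P)\sub W$.

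Let $\tilde f$ be an $A$-definable lift of $f$. Its first and second partial derivatives map $P$ into $W$, and their valuations are constant on $P$, since $G_A$ fixes $\Gamma$. Change one coordinate at a time, using the second estimate of Fact \ref{F:hmin}(3) for $\tilde f$ and the first for the $\partial_i\tilde f$. We get $d\in W$ such that
\[\tilde f(y+s)-\tilde f(y)-\sum_is_i\,\partial_i\tilde f(y)\in d\sum_{i,j}s_is_j\CO\qquad\text{for all }s\in t\CO^r.\]
Reducing modulo $\m_W$ shows that $f$ is differentiable at $b$.
\end{proof}

By the first assertion, no coordinate of a generic tuple is algebraic over $B$ and the other coordinates. So $\acl$ satisfies exchange on $L$ over any $B$, and a tuple interdefinable with a generic tuple of the same length is generic. Also, infinite definable subsets of $L$ have interior. It follows that $L$ has no proper definable subfield: a subfield is infinite, so it contains a ball around $0$, and every element of $L$ is a quotient of two elements of that ball.

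A \emph{chart of dimension $r$} is a definable injection from a non-empty open subset of $L^r$ into $\CF$.

\begin{lemma}\label{L:chart}
\begin{enumerate}
\item Let $\theta$ be a $B$-definable partial map from $L^r$ to $\CF$, defined at a tuple $b$ generic over $B$. If $b\in\acl(B\theta(b))$, then $\theta$ restricts to a chart around $b$.
\item There is a chart of dimension $1$, and every chart has dimension at most $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Restricting $\theta$ to a $B$-definable set containing $b$, we may assume that its fibres are finite. Choose $\epsilon\in L^\times\setminus\acl(Bb)$ so small that $b$ is the only point of its fibre in $b+\epsilon\CO_L^r$. By exchange $b$ is generic over $B\epsilon$, so all points near $b$ are in the domain and have the same property. Thus $\theta$ is injective near $b$.

(2) The fibres of $h$ have empty interior, so they are finite and (1) applies. Now let $\phi$ be an $A$-definable chart of dimension $r>n$. Take $y$ and $t$ as in Lemma \ref{L:lift}(3), with $\bar y$ in the domain of $\phi$, and let $z\in K^n$ represent $\phi(\bar y)$. By Lemma \ref{L:weight}, $t\in I(y_i/Az)$ for some $i$. So $G_{Az}$ moves $\bar y$, although $\bar y\in\dcl(Az)$. This is a contradiction.
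\end{proof}

Fix a chart $\phi:U\to\CF$ of maximal dimension $r\geq1$, definable over $A$. For a map $\psi$ from an open subset of $L^l$ to $\CF$ and a point $c$ in its domain, let $\psi_c$ be the germ at $0$ of $u\mapsto\psi(c+u)-\psi(c)$. The next proof factors a map through generic points, as in Ma\v{r}\'ikov\'a's argument \cite{Mar}, which is also used in \cite{HHPp}.

\begin{lemma}\label{L:absorb}
Let $B\supseteq A$, let $\psi:U'\to\CF$ be $B$-definable with $U'\sub L^l$ open, and let $(b,c)\in U\times U'$ be generic over $B$. Then $\phi_b(t)+\psi_c(u)=\phi_b(\eta(t,u))$ for a definable germ $\eta$ which is differentiable at $(0,0)$ and vanishes there.
\end{lemma}
\begin{proof}
Put $\theta(y,z)=\phi(y)+\psi(z)$ and $e=\theta(b,c)$, so that $b\in\dcl(Bec)$. We claim that $c$ is generic over $Be$. Otherwise, after reordering, $c\in\acl(Bec_{\leq d})$ for some $d<l$. Then $(b,c_{>d})$ is generic over $Bc_{\leq d}$ and algebraic over $Bc_{\leq d}e$. Lemma \ref{L:chart}(1) gives a chart of dimension $r+l-d>r$, which is impossible.

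So $\tp(c/Be)$ has a realization $c'$ generic over $Bbc$, and there is $b'\in U$ with $\theta(b',c')=e$. Let $H(y,z,z')$ be the unique $y'\in U$ with $\theta(y',z')=\theta(y,z)$, when it exists. Then $H(b,c,c')=b'$ and $H(b',c',c)=b$. The tuple $(b,c,c')$ is generic over $B$, and hence so is the interdefinable tuple $(b',c',c)$. By Lemma \ref{L:generic}, $H$ is defined near both points and differentiable at them. For $(y,z)$ near $(b,c)$ we have
\[H(y,z,c)=H\bigl(H(y,z,c'),c',c\bigr).\]
By the chain rule, $\eta(t,u)=H(b+t,c+u,c)-b$ is as required.
\end{proof}

\begin{proposition}\label{P:matrix}
The field $\CF$ is definably isomorphic to a finite extension of $L$.
\end{proposition}
\begin{proof}
For $b\in U$ generic over $A$, call a germ \emph{$b$-smooth} if it equals $\phi_b\circ\eta$, where $\eta$ is a definable germ, differentiable at $0$, with $\eta(0)=0$. Such an $\eta$ is unique, as $\phi$ is injective. If $(b,c)\in U^2$ is generic over $A$, then by Lemma \ref{L:absorb}, $\phi_c$ is $b$-smooth and $\phi_b$ is $c$-smooth. So $b$-smoothness and $c$-smoothness coincide. Any two generic points can be compared with a third one generic over both, so the notion does not depend on $b$.

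Fix $b$, and choose $c$ as above. Since $\phi_b$ is $c$-smooth, Lemma \ref{L:absorb} gives
\[\phi_b(t)+\phi_b(u)=\phi_b(\mu(t,u))\]
with $\mu$ differentiable at $(0,0)$. As $\mu(t,0)=t$ and $\mu(0,u)=u$, the derivative of $\mu$ there is $(t,u)\mapsto t+u$.

Let $a\in\CF$. Lemma \ref{L:absorb}, applied to $\psi=a\phi$ and a pair $(b',c')$ generic over $Aa$, shows that $a\phi_{c'}$ is smooth. Since $\phi_b$ is $c'$-smooth, $a\phi_b$ is smooth as well. Write $a\phi_b=\phi_b\circ\lambda_a$, and let $J_a\in M_r(L)$ be the derivative of $\lambda_a$ at $0$. The map $a\mapsto J_a$ is definable. The germ $\lambda_1$ is the identity, $\lambda_{aa'}=\lambda_a\circ\lambda_{a'}$ and $\lambda_{a+a'}=\mu(\lambda_a,\lambda_{a'})$. So, by the chain rule, $a\mapsto J_a$ is a unital ring homomorphism, and hence an embedding.

We finish as in \cite{OtPePi,HHPp}. The scalar matrices in the image form a definable subfield of $L$, which must be all of $L$. So the image is a field containing $L$ and of finite dimension over it.
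\end{proof}

\begin{proof}[Proof of Theorem \ref{T:one}]
If (2) fails, then (1) holds by Propositions \ref{P:ball} and \ref{P:matrix}. Note that $\m_W\subsetneq\n$ implies that $w\neq v$ and that $Kw$ has characteristic $0$.

Conversely, if $w$ is as in (1), then $\m_W\sub\n$. Equality is impossible: in residue characteristic $0$ it would give $w=v$, and otherwise $\n$ is not definable, by saturation. So Lemma \ref{L:lift}(1) applies, and no $G_A$ acts trivially on $Kw$. Hence $Kw$ is not $\bRV$-internal, and neither is $\CF$.
\end{proof}

\section{Ordered abelian groups}

In this section $\Gamma$ is an arbitrary pure ordered abelian group. We show that it interprets no infinite field by bounding incidences, following the approach of \cite{BCSTT} and \cite{Wal}. The additional step is to compare the valuations defined by its convex subgroups.

For $m\geq0$ and $a\in\Gamma$, let $s_m(a)$ be the largest convex subgroup $H$ with $a\notin H+m\Gamma$. Let $t_m(a)$ be the union of the groups $s_m(b)$ not containing $a$. In both cases the value is $\{0\}$ if there is no such group. Each of these maps $f$ satisfies $f(-a)=f(a)$ and $f(a+b)\sub f(a)\cup f(b)$. For a convex subgroup $H$, put $H^{[m]}=\bigcap_{H'\supsetneq H}(H'+m\Gamma)$, where $H'$ ranges over convex subgroups. If $\Gamma/H$ is discrete, let $1_H\in\Gamma$ lift its least positive element. We use the quantifier elimination of Cluckers and Halupczok \cite{ClHa} in their language $L_{\mathrm{syn}}$, which builds on work of Gurevich and Schmitt.

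\begin{fact}\label{F:oag}
Every formula is equivalent in $\Gamma$ to a Boolean combination of formulas of the following kinds, where $\tau$ and the $\tau_i$ are linear terms.
\begin{enumerate}
\item[(a)] $\tau>0$, or $\tau\in m\Gamma$.
\item[(b)] For some convex $H$ with $\Gamma/H$ discrete, $\tau\in l\cdot1_H+H+m\Gamma$. Here $m\geq0$ and $l\notin m\Zz$.
\item[(c)] For some $H$ in the image of $s_p$, $\tau\in(H^{[p^j]}+p^i\Gamma)\setminus(H+p^i\Gamma)$. Here $p$ is prime and $j\geq i\geq 1$.
\item[(d)] $\chi(f_1(\tau_1),\dots,f_l(\tau_l))$, where each $f_i$ is some $s_m$ or $t_m$, and $\chi$ is a formula in a chain of convex subgroups expanded by unary predicates.
\end{enumerate}
\end{fact}

In (b), the only possible $H$ is $s_m(\tau)$, because $\tau\notin H+m\Gamma$ while $\tau\in H'+m\Gamma$ for all convex $H'\supsetneq H$. For the same reason, $H=s_{p^i}(\tau)$ in (c).

A \emph{dissection} of a finite product $X\times Y$ is a partition into rectangles $X'\times Y'$. Its \emph{cost} is the largest number of pieces meeting a single row or column. Under successive refinement, the cost is at most the product of the costs.

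\begin{lemma}\label{L:dissect}
For every definable $E\sub\Gamma^d\times\Gamma^{d'}$ there is $c$ such that, whenever $|X|,|Y|\leq q$, the product $X\times Y\sub\Gamma^d\times\Gamma^{d'}$ has a dissection of cost $O((\log q)^c)$ with each piece contained in $E$ or disjoint from it.
\end{lemma}
\begin{proof}
It suffices to treat the formulas of Fact \ref{F:oag}. We refine a bounded number of times, each time at cost $O(\log q)$. A condition on $x$ alone, or on $y$ alone, is decided at cost $2$.

Let $\alpha$ and $\beta$ map $X$ and $Y$ into a chain. Split their values at the median, keep the two off-diagonal rectangles, and recurse on the two diagonal ones. This gives a dissection of cost $O(\log q)$ such that on each piece either $\alpha$ and $\beta$ are constant and equal, or $\alpha\leq z<\beta$, or $\beta\leq z<\alpha$, for a fixed $z$. In particular we can decide any \emph{comparison} $\alpha(x)<\beta(y)$.

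Write each term as $\tau=a(x)-b(y)$, and let $f$ be one of the maps $s_m$, $t_m$. The balls $\{u:f(u-u_0)\sub H\}$ are pairwise nested or disjoint, so we can order the finite set $a(X)\cup b(Y)$ so that they are all convex. Then $f(u-u')=\max\{f(u-z),f(z-u')\}$ whenever $z$ lies between $u$ and $u'$. Dissect according to $a$ and $b$, and then compare $f(a(x)-z)$ with $f(z-b(y))$. On each resulting piece, $f(\tau)$ depends on $x$ alone or on $y$ alone. We arrange this for all the pairs $(f,\tau)$ involved.

Consider (b) or (c), where now $H=H(x)$, say. Apart from conditions on $x$, we must decide conditions of the form $b(y)\in a'(x)+N(x)$, where $N(x)$ ranges over a chain of subgroups. These cosets are pairwise nested or disjoint, so they are intervals for a suitable ordering of $b(Y)$. Two comparisons therefore decide the condition. The same applies to $\tau\in m\Gamma$, and $\tau>0$ is itself a comparison.

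Finally, in a chain with unary predicates, every formula is a Boolean combination of unary formulas and monotone binary relations \cite[Proposition 4.1]{Sim}. Here $R$ is monotone if $u'\leq u\mathrel{R}w\leq w'$ implies $u'\mathrel{R}w'$. So (d) becomes a Boolean combination of conditions on one variable and comparisons.
\end{proof}

\begin{theorem}\label{T:oag}
No ordered abelian group interprets an infinite field.
\end{theorem}
\begin{proof}
Suppose that $\Gamma$ interprets an infinite field $\CF$. We may assume that $\Gamma$ is $\aleph_0$-saturated. Take at most $q$ points and $q$ lines of $\CF^2$, choose representatives, and apply Lemma \ref{L:dissect} to the incidence relation. A rectangle $X'\times Y'$ of incident pairs has a side of size at most $1$, so it has at most $|X'|+|Y'|$ elements. Hence there are $O(q(\log q)^c)$ incidences.

In characteristic $0$, the integer points of $[1,l]\times[1,2l^2]$ and the lines $y=ax+b$ with integers $a\in[1,l]$, $b\in[1,l^2]$ have $l^4$ incidences, with $q=2l^3$. In characteristic $p$, choose a transcendental element of $\CF$ and use polynomials in it over $\mathbb F_p$, of degree less than $d$ for $x,a$ and less than $2d$ for $y,b$. This gives $p^{4d}$ incidences, with $q=p^{3d}$. Both contradict the bound.
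\end{proof}

\section{Henselian fields}

Let $K$ be as in Theorem \ref{T:two}, and saturated. Starting from an $\RV_N$-internal field, we first separate the value group from the residue rings, and then descend from the residue rings to $\bk$.

Fix a cross-section $s:\Gamma\to K^\times$, which exists by saturation. We do not add it to the language. In mixed characteristic, let $\varpi$ be the image under $s$ of the least positive element of $\Gamma$, and put $R_j=\CO/\varpi^j\CO$. In residue characteristic $0$, put $R_j=\bk$ for all $j$. Each ring $\CO/N\m$ is one of the $R_j$. Let $\CR$ be the structure consisting of the rings $R_j$, the projections between them, and any additional structure on $\bk$.

The field $K$ eliminates field quantifiers relative to the sorts $\RV_N$, equipped with multiplication, the projections, the images of the graph of addition, the order on $\Gamma$ and the structure on $\bk$ (\cite{Bas,Fle}; for additional structure see \cite[Appendix A]{Rid}). The cross-section identifies $\RV_N^\times$ with $(\CO/N\m)^\times\times\Gamma$. Three classes in $\RV_N^\times$ have representatives with sum $0$ if and only if, after division by $s$ of their least valuation, their sum vanishes in $\CO/N\m$. By finite ramification, this involves only finitely many cases for the differences of the valuations. So all the relations above are definable in the disjoint union of $\CR$ and $\Gamma$, and we obtain:

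\begin{fact}\label{F:qe}
Let $M\prec(K,s)$. Under this identification, every relation on the $\RV_N^\times$ which is $M$-definable in $K$ is a finite union of products of an $M$-definable set in $\CR$ and an $M$-definable set in $\Gamma$. In particular, the $M$-definable relations on the $R_j$ are $M$-definable in $\CR$.
\end{fact}

\subsection{Separating the value group}
Groups definable in two orthogonal sorts need not decompose \cite{BeMa}. For fields we use a fooling set argument, borrowed from communication complexity.

\begin{proposition}\label{P:orth}
An $\RV_N$-internal field $\CF$ is internal to $\CO/N\m$ or to $\Gamma$.
\end{proposition}
\begin{proof}
Take a definable surjection $\pi:(\RV_N^\times)^n\to\CF$, and view its domain as $P\times Q$, with $P=((\CO/N\m)^\times)^n$ and $Q=\Gamma^n$. By Fact \ref{F:qe}, the pullback of any definable relation on $\CF$ is a finite union of rectangles, with the $P$-coordinates on one side and the $Q$-coordinates on the other.

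\begin{claim}
The sets $\pi(P\times\{q_0\})$ and $\pi(\{p_0\}\times Q)$ cannot both be infinite.
\end{claim}
\begin{proof}
Suppose they are. Given $m$, choose distinct $x_i=\pi(p_i,q_0)$ for $1\leq i\leq m$. Finitely many non-zero linear forms cannot cover a power of an infinite set with their zeros. So we can choose $y_i=\pi(p_0,q_i)$ such that $\sum_ix_{\sigma(i)}y_i\neq e:=\sum_ix_iy_i$ for all non-trivial permutations $\sigma$. Let
\[Z=\Bigl\{(p',q')\in P^m\times Q^m:\sum_i\pi(p'_i,q_0)\,\pi(p_0,q'_i)=e\Bigr\}.\]
Say the pullback of the relation $z'=z+xy$ is a union of $C$ rectangles. Quantifying over representatives of the partial sums shows that $Z$ is a union of at most $C^m$ rectangles. But $((p_{\sigma(i)})_i,(q_{\tau(i)})_i)\in Z$ if and only if $\sigma=\tau$, so no rectangle in $Z$ contains two of these $m!$ points. Hence $m!\leq C^m$, which fails for large $m$.
\end{proof}

The sets $X_q=\pi(P\times\{q\})$ form a definable family in $K$, and each is $\CO/N\m$-internal. Suppose that one of them is infinite. By the claim, each equivalence relation $\pi(p,q)=\pi(p,q')$ on $Q$ has finitely many classes. Only finitely many such relations occur as $p$ varies, by the decomposition into rectangles. So a finite $Q_0\sub Q$ meets all their classes, and $\CF=\bigcup_{q\in Q_0}X_q$ is $\CO/N\m$-internal.

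Otherwise, by saturation, $|X_q|\leq d$ for some $d$ and all $q$. The coefficients of $\prod_{e\in X_q}(T-e)$ are definable functions of $q$. Every element of $\CF$ is separable of degree at most $d$ over the subfield they generate. By the primitive element theorem, $\CF$ has degree at most $d$ over this subfield. So $\CF$ is $\Gamma$-internal by Remark \ref{R:internal}.
\end{proof}

\subsection{From the residue rings to the residue field}
\begin{proposition}\label{P:rings}
Assume that $\bk$ has characteristic $p>0$ and that $j\geq2$. An $R_j$-internal field $\CF$ is $R_{j-1}$-internal.
\end{proposition}
\begin{proof}
Let $\pi:R_j^n\to\CF$ be a definable surjection, and let $M\prec(K,s)$ be a small model over which $\pi$ and $\CF$ are defined. Let $\bk_0$ be its residue field, and let $D$ be the $\bk$-vector space of derivations of $\bk$ over $\bk_0$. Writing $\bar y\in\bk$ for the residue of $y\in R_j$, the formula
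\[\sigma_\delta(y)=y+\varpi^{j-1}\delta(\bar y)\]
defines an action of $(D,+)$ on $R_j$ by $R_j(M)$-algebra automorphisms.

Each $R_i$ is flat over $R_i(M)$, and $\bk/\bk_0$ is separable, being elementary. Hence $R_i$ is formally smooth over $R_i(M)$ (\cite[Theorem 26.9]{Mat} and \cite[Tag 031L]{Stacks}). So $\sigma_\delta$ lifts successively to $R_i(M)$-algebra endomorphisms of all the $R_i$, $i>j$. These fix $\varpi$ and induce the identity on $\bk$, so they are bijective. Thus $\sigma_\delta$ extends to an automorphism of $\CR$ over $M$. By Fact \ref{F:qe}, the rule $\delta\cdot\pi(y)=\pi(\sigma_\delta y)$ defines an action of $D$ on $\CF$ by field automorphisms.

For $e=\pi(y)$, let $D(e)$ be the largest $\bk$-subspace of $D$ fixing $e$. It contains $\{\delta:\delta(\bar y)=0\}$, so it has codimension at most $n$. The orbit of $e$ lies in the $\bk$-internal set $\pi(y+\varpi^{j-1}R_j^n)$.

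\vspace{.2cm}
\noindent{\bf Case 1.} Some finite intersection $\bigcap_iD(e_i)$ has codimension at least $(n+1)^2$.
\vspace{.2cm}

Let $\CF_0$ be the subfield generated by the orbits of the $e_i$. Suppose that $a_0,\dots,a_n\in\CF$ are linearly independent over $\CF_0$. The space $D'=\bigcap_lD(a_l)$ has codimension at most $n(n+1)$. So we can choose $e'_0,\dots,e'_n$ among the $e_i$, repetitions allowed, such that $D'\cap\bigcap_lD(e'_l)$ has codimension at least $n+1$ in $D'$.

Put $e=\sum_la_le'_l$. Every $\delta\in D'\cap D(e)$ satisfies $\sum_la_l(\delta\cdot e'_l-e'_l)=0$, and so fixes each $e'_l$. But $D'\cap D(e)$ has codimension at most $n$ in $D'$, a contradiction. Hence $[\CF:\CF_0]\leq n$, and $\CF$ is $\bk$-internal by Remark \ref{R:internal}.

\vspace{.2cm}
\noindent{\bf Case 2.} Otherwise, some finite intersection $\bigcap_iD(e_i)$ acts trivially on $\CF$.
\vspace{.2cm}

Enlarging $M$ to contain preimages of the $e_i$ under $\pi$, we may assume that $D$ acts trivially. Choose lifts $b_\alpha\in R_j$ of a $p$-basis of $\bk$ over $\bk_0$. Then $\bk=\bk_0\bk^{p^j}[\bar b_\alpha]_\alpha$, and elements of $D$ take arbitrary prescribed values at the $\bar b_\alpha$. So the ring $R_j$ is generated by $R_j(M)$, the $b_\alpha$ and the $p^j$-th powers. Note that for $y\in R_j$ the power $y^{p^j}$ depends only on $\bar y$.

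Thus every $e\in\CF$ has the form $\pi(f(b,\xi))$, where $f$ is a polynomial map over $R_j(M)$, $b$ is a finite tuple of distinct $b_\alpha$, and $\xi$ is a tuple of $p^j$-th powers. The $\sigma_\delta$ fix $\xi$, and they send $b$ to every tuple congruent to it modulo $\varpi^{j-1}$. As they fix $e$, it is definable over $M$, the residues of the elements of $R_j$ whose powers form $\xi$, and the image of $b$ in $R_{j-1}$. Hence $\CF\sub\dcl(M\cup R_{j-1})$.
\end{proof}

\subsection{The classification}
\begin{proof}[Proof of Theorem \ref{T:two}]
We may assume that $v$ is non-trivial, so that $K$ is $1$-h-minimal. If alternative (1) of Theorem \ref{T:one} fails, then by Propositions \ref{P:orth} and \ref{P:rings}, $\CF$ is internal to $\bk$ or to $\Gamma$.

Every definable relation on $\bk$, or on $\Gamma$, is already definable with parameters in that structure. This follows from Fact \ref{F:qe} in residue characteristic $0$, and from \cite[Theorem 6.2]{ADJ} in mixed characteristic. So $\CF$ is definably isomorphic to a field interpretable in $\bk$ or in $\Gamma$. The latter is impossible by Theorem \ref{T:oag}.
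\end{proof}

\begin{corollary}\label{C:final}
Let $K$ be as in Theorem \ref{T:two}. Assume that $\bk$ is finite, a pure algebraically closed field, an o-minimal expansion of a real closed field, or a $P$-minimal field. Then every infinite field interpretable in $K$ is definably isomorphic to a finite extension of $Kw$ for some definable coarsening $w$ of $v$, possibly $v$ itself.
\end{corollary}
\begin{proof}
An infinite field interpretable in $\bk$ is definably isomorphic to a finite extension of $\bk$. This is vacuous in the first case, and holds by \cite{Poi}, by \cite{OtPePi} with elimination of imaginaries, and by \cite{HHPp,John} in the other three.
\end{proof}

For instance, the infinite fields interpretable in $\Cc((t))$ are, up to definable isomorphism, $\Cc$ and the fields $\Cc((t^{1/l}))$. We end by showing that the hypotheses of Theorem \ref{T:two} are needed.

\begin{example}\label{E:sharp}
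Let $\bk$ be the algebraic closure of $\mathbb F_p$. Choose uncountably many $x_i\in\bk((t))$ which, together with their derivatives $x_i'$, are algebraically independent over $\bk(t)$. For instance, take $x_i=y_i^p+tz_i^p$ with the $y_i$ and $z_i$ algebraically independent over $\bk(t)$. Let $E$ be the separable closure of $\bk(t,(x_i)_i)$ in $\bk((t))$, and let $L=E^p(t)$. Both fields are henselian, with residue field $\bk$ and value group $\Zz$, and $[E:L]$ is infinite. The topological closure of $L^p$ in $L$ is $L\cap\bk((t^p))=E^p$. So $\CF=E^p\cong E$ is definable in the valued field $L$.

We claim that $E$ is not isomorphic to a finite extension $L_1$ of $L$. The elements $t$ and $x_i$ form a $p$-basis of $E$, and $df/dt=\partial_tf+\sum_ix_i'\,\partial_{x_i}f$ for $f\in E$. Since $1$ and the $x_i'$ are linearly independent over $E$, we get $E\cap\bk((t^p))=E^p$. Thus $E^p$ is closed in $E$. By F.~K.~Schmidt's theorem, a field that is not separably closed has at most one henselian valuation of rank $1$. So an isomorphism $E\cong L_1$ would be a homeomorphism, and $L_1^p$ would be closed in $L_1$. Then $E^p\sub L_1^p$, so $E\sub L_1$, which is impossible.

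Now let $K$ be a complete discretely valued field of characteristic $0$ with uniformizer $p$ and residue field $L$. Let $v$ be the composite of the two valuations. It is henselian, with residue field $\bk$ and value group $\Zz\times\Zz$, and it is not finitely ramified. The ring of the $p$-adic valuation is defined by ``$1+px^l$ is an $l$-th power'', for a prime $l\neq p$. So $\CF$ is interpretable in $(K,v)$.

The coarsenings of $v$ have residue fields $K$, $L$ and $\bk$, and $\CF$ is not isomorphic to a finite extension of any of them. Being uncountable, $\CF$ is not interpretable in $\bk$ either. So the conclusion of Theorem \ref{T:two} fails for $(K,v)$, and it fails for the henselian field $L$ of characteristic $p$.
\end{example}

\end{document}
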